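\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cay}{\mathsf{Cay}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{{\bm h}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the classification of linear equations\\ with zero chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

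\begin{document}
\maketitle

\begin{abstract}
Liu, Wu, Yang, and Zhang proved that a homogeneous linear equation has chromatic threshold zero if and only if three or more of its coefficients sum to zero. We give a short proof of both directions.

The main simplification is in the construction of dense solution-free sets whose Cayley graphs have large chromatic number. One application of Dold's theorem to a skeleton of a product of simplices replaces the generalized Kneser graphs of the original proof, and gives a better bound. The sum of the coordinates on a torus then yields both density and solution-freeness. In the other direction, the parallelogram law replaces the arithmetic removal lemma.
\end{abstract}

\section{Introduction}

A dense subset of $\FF_p$ may be able to avoid a linear equation only at the price of being structured. The chromatic threshold detects this when structure is measured by colorings of the Cayley graph that the set generates.

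Throughout, $\cL$ is the equation $c_1x_1+\dots+c_kx_k=0$, with $k\ge3$ nonzero integer coefficients, and $D\coloneqq\sum_i|c_i|$. We call $I\subseteq[k]$ \emph{zero-sum} if $\sum_{i\in I}c_i=0$; this includes $I=\varnothing$. A subset of $\FF_p$ is \emph{$\cL$-solution-free} if no $k$ distinct elements of it satisfy $\cL$. By Roth's theorem \cite{Roth}, all such sets have size $o(p)$ exactly when $[k]$ is zero-sum.

\subsection{The chromatic threshold of an equation}

For a subset $A$ of an abelian group $\Gamma$, let $\Cay(\Gamma,A)$ be the graph on $\Gamma$ in which distinct $u,v$ are adjacent if $u-v\in A$ or $v-u\in A$. Buci\'c, Christoph, Kim, Lee, and Sivashankar \cite{BCKLS} showed that dense solution-free sets must generate graphs with linear independence number exactly when some nonempty $I$ is zero-sum. Liu, Wu, Yang, and Zhang \cite{LWYZ} asked instead for bounded chromatic number, in analogy with a problem of Erd\H{o}s and Simonovits \cite{ES}.

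\begin{definition}
The \emph{chromatic threshold} $\delta_\chi(\cL)$ is the infimum of those $d>0$ for which $\chi(\Cay(\FF_p,A))$ stays bounded as $p$ ranges over the primes and $A$ over the $\cL$-solution-free subsets of $\FF_p$ with $|A|\ge dp$.
\end{definition}

Thus $\delta_\chi(\cL)=0$ says that solution-free sets with $\chi(\Cay(\FF_p,A))\to\infty$ have size $o(p)$. Our purpose is to give a simpler proof of the main theorem of \cite{LWYZ}.

\begin{theorem}[{\cite[Theorem 1.4]{LWYZ}}]\label{thm:main}
For every equation $\cL$ as above, these two conditions are equivalent:
\begin{itemize}
\item[(a)] $\delta_\chi(\cL)=0$.
\item[(b)] Some $I\subseteq[k]$ with $|I|\ge3$ is zero-sum.
\end{itemize}
\end{theorem}

When (b) fails, our proof gives the explicit bound $\delta_\chi(\cL)\ge 1/(32D^4)$.

\subsection{Hamming balls and recurrence}

K\v{r}\'i\v{z} \cite{Kriz} constructed a set of integers that is topologically but not measurably recurrent. His starting point is that a Hamming ball about the all-ones vector $\bm1\in\ZZ_2^n$ generates a graph of large chromatic number, by Lov\'asz's theorem on Kneser graphs \cite{Lovasz}. The extension to $\ZZ_q^n$ for odd primes $q$, which Griesmer had asked for, is the central step of \cite{LWYZ}. We prove it directly, in the following sharper form. Here $\mathrm d$ denotes Hamming distance.

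\begin{theorem}\label{thm:hamming}
Let $q$ be a prime, let $1\le r<n$ be integers, and put $S_r\coloneqq\{\bx\in\ZZ_q^n:\mathrm d(\bx,\bm1)\le r\}$. Then
\[
\chi\bigl(\Cay(\ZZ_q^n,S_r)\bigr)>\frac r{q-1}.
\]
\end{theorem}

At radius $q\sqrt n$ this gives $\sqrt n$, where \cite[Theorem 1.5]{LWYZ} gives $\sqrt n/q^3$.

\subsection{Related results and our approach}

\paragraph{Relation to earlier work.}
The only previous proof of Theorem~\ref{thm:main} that we know is the one in \cite{LWYZ}; Tung \cite{Tung} has since adapted one direction to Sidon sets. We keep the outline of \cite{LWYZ}. In one direction this is a coloring by the cells of a Bohr partition. In the other it is the union of a small high-chromatic set, obtained from $\ZZ_q^n$ and Dold's theorem, with a dense set in a short interval.

We use no result of that paper, and most of its machinery disappears: the generalized Kneser graph and its embedding, the covering theorem for spheres, the asymmetric norms with their covariance and Berry--Esseen estimates, the Ramsey--Tur\'an theorem of \cite{BCKLS}, and Green's removal lemma \cite{Green}. Besides Dold's theorem, we need only the textbook facts in Section~\ref{sec:prelim}.

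\paragraph{Our approach.} The two directions are independent.

\smallskip
\noindent\textit{The coloring direction: $(b)\Rightarrow(a)$.}
One seminorm on $\FF_p$ drives the argument. The group splits into boundedly many cells of small diameter, and the number of representations of $y$ by the zero-sum part of $\cL$ is a Lipschitz function of $y$. This is Bogolyubov's classical argument; see \cite{BR,LL} for closely related results on Bohr sets in sumsets. The same two properties also give the supersaturated form of Roth's theorem \cite{Varnavides,FGR}, so we need not quote it. For this we pigeonhole over scales, as in the energy-increment proofs of Roth's theorem \cite{Bourgain,Green}, and take a convex combination of translates of least norm, as in Birkhoff's proof of the mean ergodic theorem \cite{Birkhoff}.

\smallskip
\noindent\textit{The construction direction: $(a)\Rightarrow(b)$.}
Given a coloring of $\ZZ_q^n$ with few colors, Dold's theorem provides a random vector $\bx$, with all but $r$ coordinates deterministic, such that the colors of $\bx$ and $\bx+\bm1$ have the same distribution. This proves Theorem~\ref{thm:hamming}. The dimension count is the one familiar from necklace splitting \cite{Alon}.

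Next we copy this graph into $\ZZ$ along a dense orbit in a torus, keeping $r$ fixed while $n$ grows, as in Griesmer's account \cite{Griesmer} of K\v{r}\'i\v{z}'s example. Each generator then rotates the complex number $z_1+\dots+z_n$ through the angle $2\pi/q$, up to an error $O(r)$. This number typically has size about $\sqrt n$, so the error is negligible, and the dense set is obtained by confining the number to a small disc. Level sets of sums of characters go back to Ruzsa's niveau sets \cite{Ruzsa}.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} states the tools. Sections~\ref{sec:ba}, \ref{sec:hamming}, and~\ref{sec:ab} prove $(b)\Rightarrow(a)$, Theorem~\ref{thm:hamming}, and $(a)\Rightarrow(b)$, respectively. Section~\ref{sec:remarks} recovers the rest of the Hamming-ball theorem of \cite{LWYZ}.

\section{Preliminaries}\label{sec:prelim}

The letters $p,q$ stand for primes, $[m]=\{1,\dots,m\}$, and $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. We write $\EE$ for the average over a finite set, which is $\FF_p$ unless indicated.

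\subsection{Topology}

An action of $\ZZ_q$ is \emph{free} if a generator has no fixed point, and a map is \emph{equivariant} if it commutes with the actions. We use the following case of Dold's extension of the Borsuk--Ulam theorem; see also \cite[Theorem 6.2.6]{Matousek}.

\begin{theorem}[\cite{Dold}]\label{thm:dold}
Let $\ZZ_q$ act freely on a $d$-connected finite cell complex $X$, and freely and orthogonally on a sphere $Y$ of dimension at most $d$. Then no continuous map $X\to Y$ is equivariant.
\end{theorem}

The \emph{$r$-skeleton} of a convex polytope is the union of its faces of dimension at most $r$. Passing to it preserves the homotopy groups in degrees below $r$ \cite[Corollary 4.12]{Hatcher}, and the polytope is contractible. This gives the following.

\begin{fact}\label{fact:skeleton}
For $r\ge1$, the $r$-skeleton of a convex polytope is $(r-1)$-connected.
\end{fact}

\subsection{Fourier analysis}

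For $f\colon\FF_p\to\RR$, put $f_u(x)=f(x+u)$, $\norm f_2^2=\EE_xf(x)^2$, and $\widehat f(\xi)=\EE_xf(x)e(-\xi x/p)$. If $0\le f\le1$ and $p\nmid c$, then $|\widehat f|\le1$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{\xi\in\FF_p}|\widehat f(c\xi)|^2\le1.
\end{equation}

\subsection{Equidistribution and probability}

Let $\TT\subseteq\CC$ be the unit circle. The torus $\TT^n$ is a group under coordinatewise multiplication, with uniform probability measure $\lambda$. The metric $\norm{\bz-\bw}_1=\sum_j|z_j-w_j|$ is invariant under this multiplication. Hence, for $\bz_i,\bw_i\in\TT^n$ and integers $a_i$,
\begin{equation}\label{eq:product}
\Bigl\lVert\prod_i\bz_i^{a_i}-\prod_i\bw_i^{a_i}\Bigr\rVert_1\le\sum_i|a_i|\,\norm{\bz_i-\bw_i}_1.
\end{equation}

\begin{theorem}[Weyl \cite{Weyl}]\label{thm:weyl}
Let $1,\alpha_1,\dots,\alpha_n\in\RR$ be linearly independent over $\mathbb Q$, and define the homomorphism $\phi\colon\ZZ\to\TT^n$ by $\phi(u)=(e(\alpha_1u),\dots,e(\alpha_nu))$. If $U\subseteq\TT^n$ is open and $\gamma<\lambda(U)$, then every sufficiently long interval $P$ of integers contains at least $\gamma|P|$ elements $u$ with $\phi(u)\in U$.
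\end{theorem}

The position of $P$ is irrelevant because the geometric sums in Weyl's criterion are bounded independently of $P$. For a nonzero integer $c$, the theorem applies equally to $u\mapsto\phi(cu)$.

Our last tool is an instance of the central limit theorem for i.i.d.\ random vectors.

\begin{fact}\label{fact:clt}
If $\bz$ is uniform in $\TT^n$, then $(z_1+\dots+z_n)/\sqrt n$ converges in distribution, as $n\to\infty$, to the Gaussian with density $\pi^{-1}\exp(-|w|^2)$ on $\CC$.
\end{fact}

\section{Proof of Theorem~\ref{thm:main} \texorpdfstring{$(b)\Rightarrow(a)$}{(b) implies (a)}}\label{sec:ba}

After reordering the variables, the implication reads as follows.

\begin{theorem}\label{thm:ba}
Suppose that $c_1+\dots+c_m=0$, where $3\le m\le k$, and let $0<\eps\le1$. If $A\subseteq\FF_p$ is $\cL$-solution-free and $|A|\ge\eps p$, then $\chi(\Cay(\FF_p,A))$ is bounded in terms of $\eps$ and $\cL$.
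\end{theorem}

Since $p$ colors always suffice, we may take $p$ large in terms of $\eps$ and $\cL$; in particular $p>D$. Let $f=1_A$ and
\[
R(y)\coloneqq p^{1-m}\,\Bigl|\Bigl\{\bx\in A^m:\sum_{i=1}^mc_ix_i=y\Bigr\}\Bigr|
=\sum_{\xi\in\FF_p}e(\xi y/p)\prod_{i=1}^m\widehat f(c_i\xi),
\]
where the equality is orthogonality of characters. Define
\[
\norm u_A\coloneqq\max_{\xi\in\FF_p}|\widehat f(c_1\xi)|\,|e(\xi u/p)-1|,
\qquad B(\rho)\coloneqq\{u\in\FF_p:\norm u_A\le\rho\}.
\]
Then $\norm0_A=0$, $\norm{-u}_A=\norm u_A$, and $\norm{u+v}_A\le\norm u_A+\norm v_A$.

\begin{lemma}\label{lem:norm}
For $0<\rho\le1$ put $K(\rho)\coloneqq\lceil2\pi/\rho\rceil^{4/\rho^2}$.
\begin{itemize}
\item[(i)] $|R(y)-R(0)|\le\norm y_A$ for all $y\in\FF_p$.
\item[(ii)] $\FF_p$ has a partition into at most $K(\rho)$ cells $V$, each with $V-V\subseteq B(\rho)$. In particular, $|B(\rho)|\ge p/K(\rho)$.
\end{itemize}
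\end{lemma}

\begin{proof}
(i) As $m\ge3$, the Cauchy--Schwarz inequality and \eqref{eq:parseval} give
\[
|R(y)-R(0)|\le\norm y_A\sum_\xi|\widehat f(c_2\xi)|\,|\widehat f(c_3\xi)|\le\norm y_A.
\]
(ii) By \eqref{eq:parseval}, at most $4/\rho^2$ frequencies $\xi$ satisfy $|\widehat f(c_1\xi)|>\rho/2$. Cut $\TT$ into $\lceil2\pi/\rho\rceil$ equal arcs, and put $u,v$ in the same cell if $e(\xi u/p)$ and $e(\xi v/p)$ lie in the same arc for each such $\xi$. Then every term in the maximum defining $\norm{u-v}_A$ is at most $\rho$.
\end{proof}

The next lemma is the classical supersaturated Roth theorem. We deduce it from Lemma~\ref{lem:norm}.

\begin{lemma}\label{lem:roth}
$R(0)\ge\delta$ for some $\delta=\delta(\eps,\cL)>0$.
\end{lemma}

\begin{proof}
Set $\eta=\eps^m/(4m)$ and $\rho_0=1$, and define recursively
\[
\beta_j=K\Bigl(\frac{\rho_j}{2D}\Bigr)^{-m},\qquad
\rho_{j+1}=\min\Bigl\{\frac{\rho_j}2,\frac{\beta_j\eps^m}{4D}\Bigr\}.
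\]
These numbers depend only on $\eps$ and $\cL$. Let $\cC_j$ be the convex hull of $\{f_b:b\in B(\rho_j)\}$, and let $a_j=\min_{g\in\cC_j}\norm g_2^2$. All $a_j$ lie in $[0,1]$, so $a_{j+1}-a_j\le\eta^2$ for some $0\le j\le\eta^{-2}$. Let $g\in\cC_{j+1}$ attain $a_{j+1}$. Note that $0\le g\le1$ and $\EE g\ge\eps$.

If $u\in B(\rho_j/2)$, then $g$ and $g_u$ both lie in $\cC_j$, and so does their midpoint. By the parallelogram law,
\[
\norm{g-g_u}_2^2=4\norm g_2^2-4\Bigl\lVert\frac{g+g_u}2\Bigr\rVert_2^2\le4(a_{j+1}-a_j)\le4\eta^2.
\]
Replacing one factor at a time and then using Jensen's inequality, we get
\begin{equation}\label{eq:local}
\EE_x\prod_{i=1}^mg(x+h_i)\ge\EE_xg(x)^m-2m\eta\ge\frac{\eps^m}2
\qquad\text{for all }\bh\in B(\rho_j/2)^m.
\end{equation}

Let $H=\{\bh\in\FF_p^m:\sum_{i\le m}c_ih_i=0\}$. The vectors
\[
\Bigl(c_mu_1,\dots,c_mu_{m-1},-\sum_{i<m}c_iu_i\Bigr),\qquad u_1,\dots,u_{m-1}\in B\Bigl(\frac{\rho_j}{2D}\Bigr),
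\]
are distinct and lie in $H\cap B(\rho_j/2)^m$. By Lemma~\ref{lem:norm}(ii) there are at least $\beta_j|H|$ of them. Since $c_1+\dots+c_m=0$, the set $H$ is invariant under adding $(x,\dots,x)$. Thus \eqref{eq:local} and $g\ge0$ give
\[
\EE_{\bh\in H}\prod_{i=1}^mg(h_i)=\EE_{\bh\in H}\,\EE_x\prod_{i=1}^mg(x+h_i)\ge\frac{\beta_j\eps^m}2.
\]
As $g\in\cC_{j+1}$, the left side is a convex combination of the numbers
\[
\EE_{\bh\in H}\prod_{i=1}^mf(h_i+b_i)=R\Bigl(\sum_{i=1}^mc_ib_i\Bigr),\qquad b_1,\dots,b_m\in B(\rho_{j+1}).
\]
Each of these is at most $R(0)+D\rho_{j+1}$ by Lemma~\ref{lem:norm}(i). Hence $R(0)\ge\beta_j\eps^m/4$, and we let $\delta$ be the least of these bounds over $0\le j\le\eta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ba}]
Assume $p>k^2/\delta$, and put $\rho=\delta/(2D)$. We claim that $|A\cap B(\rho)|<k$.

Otherwise, fix distinct $x_{m+1},\dots,x_k\in A\cap B(\rho)$ and let $y=-\sum_{i>m}c_ix_i$, so that $y=0$ if $m=k$. Then $\norm y_A\le\delta/2$, and the two lemmas give $R(y)\ge\delta/2$. So at least $\delta p^{m-1}/2$ tuples $(x_1,\dots,x_m)\in A^m$ complete a solution of $\cL$. A given coincidence $x_i=x_j$, with $i\le m$ and $i<j\le k$, holds for at most $p^{m-2}$ of them. Indeed, pick $\ell\in[m]\setminus\{i,j\}$; the entries other than $x_i,x_\ell$ determine $x_i$ and then $x_\ell$. Since $\binom k2p^{m-2}<\delta p^{m-1}/2$, some solution has distinct entries, a contradiction.

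By the claim, each cell in Lemma~\ref{lem:norm}(ii) induces a subgraph of $\Cay(\FF_p,A)$ of maximum degree less than $2k$. Coloring the cells greedily with disjoint palettes uses at most $2kK(\rho)$ colors.
\end{proof}

\section{Products of simplices}\label{sec:hamming}

The points of $\ZZ_q^n$ are the vertices of a product of $n$ simplices. We apply Dold's theorem to the $r$-skeleton of this polytope.

\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
Let $\Delta$ be the simplex of probability measures on $\ZZ_q$. Regard a point $\mu=(\mu_1,\dots,\mu_n)$ of the polytope $\Delta\times\dots\times\Delta$ as a product measure on $\ZZ_q^n$. The $r$-skeleton of the polytope is
\[
X=\Bigl\{\mu:\sum_{j=1}^n\bigl(|\operatorname{supp}\mu_j|-1\bigr)\le r\Bigr\},
\]
and it is $(r-1)$-connected by Fact~\ref{fact:skeleton}. If $\mu\in X$, then all but at most $r$ of the $\mu_j$ are point masses, so any two points of $\operatorname{supp}\mu$ are at Hamming distance at most $r$. Let $T\mu$ be the image of $\mu$ under $\bx\mapsto\bx+\bm1$. Then $T$ generates a $\ZZ_q$-action on $X$. The action is free, because $r<n$ forces some $\mu_j$ to be a point mass.

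Suppose that $V_1,\dots,V_t$ are the classes of a proper coloring, with $t(q-1)\le r$. Define a continuous map $G$ on $X$ by
\[
G(\mu)_{i,a}\coloneqq(T^a\mu)(V_i)-(T^{a+1}\mu)(V_i),\qquad i\in[t],\ a\in\ZZ_q.
\]
Its values lie in the space of real $t\times q$ matrices with zero row sums, whose unit sphere $Y$ has dimension $t(q-1)-1\le r-1$. The cyclic shift of columns fixes no nonzero matrix in this space, so it acts freely on $Y$. Moreover, $G(T\mu)_{i,a}=G(\mu)_{i,a+1}$. If $G$ had no zero, normalizing it would give an equivariant map $X\to Y$, contrary to Theorem~\ref{thm:dold}.

Hence some $\mu\in X$ satisfies $\mu(V_i)=(T\mu)(V_i)$ for every $i$. Choose $i$ for which this number is positive. Then there are $\bx,\by\in\operatorname{supp}\mu$ with $\bx\in V_i$ and $\by+\bm1\in V_i$. The difference $\by+\bm1-\bx$ lies in $S_r$, and it is nonzero since $r<n$. So $V_i$ contains an edge, a contradiction.
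\end{proof}

\section{Proof of Theorem~\ref{thm:main} \texorpdfstring{$(a)\Rightarrow(b)$}{(a) implies (b)}}\label{sec:ab}

We prove the contrapositive in a quantitative form.

\begin{theorem}\label{thm:ab}
Suppose that every zero-sum subset of $[k]$ has at most two elements. For each integer $t\ge1$ and all sufficiently large primes $p$, there is a set $A\subseteq\FF_p$ such that $\cL$ has no solution in $A^k$, and
\[
|A|\ge\frac p{32D^4},\qquad\chi\bigl(\Cay(\FF_p,A)\bigr)>t.
\]
\end{theorem}

Under this hypothesis every nonempty zero-sum set is a pair. Any two such pairs meet, since otherwise their union would be a zero-sum set of size four. So there is an integer $c\ge1$ such that every zero-sum pair has coefficients $c$ and $-c$; if there is no such pair, take $c=1$.

By Bertrand's postulate, fix a prime $q$ with $D<q\le2D$. Then $q\ge5$. Put $\zeta=e(1/q)$ and $s=c_1+\dots+c_k$. As $k\ge3$, we have $0<|s|<q$, and therefore
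\begin{equation}\label{eq:gap}
|1-\zeta^s|\ge2\sin(\pi/q)\ge4/q.
\end{equation}

\subsection{Construction in the integers}

\begin{lemma}\label{lem:construction}
For each integer $t\ge1$ there are a finite set $E\subseteq\ZZ$ and a set $F_0\subseteq\ZZ$ such that:
\begin{enumerate}
\item for all large $p$, the image of $E$ in $\FF_p$ generates a Cayley graph of chromatic number greater than $t$;
\item $|F_0\cap P|\ge|P|/(5q^2)$ for every sufficiently long interval $P$ of integers;
\item if $J\subseteq[k]$ is zero-sum, $x_i\in E$ for $i\notin J$, and $u,v\in F_0$, then $\sum_{i\notin J}c_ix_i\ne c(u-v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=qt$, and consider the open set
\[
W\coloneqq\bigl\{\bz\in\TT^n:|z_1+\dots+z_n-\sqrt n|<\sqrt n/q\bigr\}.
\]
By Fact~\ref{fact:clt}, $\lambda(W)$ tends to the Gaussian measure of the disc $|w-1|<1/q$, which is at least $q^{-2}\exp(-(6/5)^2)>1/(5q^2)$. Fix $n$ so large that $\lambda(W)>1/(5q^2)$ and $\sqrt n>qD(r+1)$.

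Take $\phi\colon\ZZ\to\TT^n$ as in Theorem~\ref{thm:weyl}. For $\bx\in\ZZ_q^n$ write $\zeta^{\bx}=(\zeta^{x_1},\dots,\zeta^{x_n})$. Since $\phi$ visits every nonempty open set infinitely often, we can choose distinct integers $u_{\bx}$ with $\norm{\phi(u_{\bx})-\zeta^{\bx}}_1<1$. Define
\[
E\coloneqq\{u_{\by}-u_{\bx}:\by-\bx\in S_r\},\qquad F_0\coloneqq\{u\in\ZZ:\phi(cu)\in W\}.
\]

\noindent\textbf{Chromatic number.}
For large $p$ the $u_{\bx}$ are distinct modulo $p$. Then $\bx\mapsto u_{\bx}$ embeds $\Cay(\ZZ_q^n,S_r)$ in the Cayley graph generated by $E$, and Theorem~\ref{thm:hamming} gives the first property.

\smallskip
\noindent\textbf{Density.}
The second property is Theorem~\ref{thm:weyl}, applied to $W$ and $u\mapsto\phi(cu)$.

\smallskip
\noindent\textbf{Separation.}
Every $a=u_{\by}-u_{\bx}\in E$, where $\by-\bx\in S_r$, satisfies
\[
\norm{\phi(a)-\zeta\bm1}_1=\norm{\phi(u_{\by})-\zeta\phi(u_{\bx})}_1\le2+\norm{\zeta^{\by}-\zeta^{\bx+\bm1}}_1\le2+2r.
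\]
Let $b=\sum_{i\notin J}c_ix_i$ be as in the third property. Since $\sum_{i\notin J}c_i=s$, inequality \eqref{eq:product} yields
\[
\norm{\phi(b)-\zeta^s\bm1}_1\le2D(r+1)<2\sqrt n/q.
\]
On the other hand, $\bz=\phi(cu)$ and $\bw=\phi(cv)$ lie in $W$, so \eqref{eq:gap} yields
\[
\norm{\phi(cu-cv)-\zeta^s\bm1}_1=\norm{\bz-\zeta^s\bw}_1
\ge\Bigl|\sum_jz_j-\zeta^s\sum_jw_j\Bigr|
\ge\Bigl(|1-\zeta^s|-\frac2q\Bigr)\sqrt n\ge\frac{2\sqrt n}q.
\]
Thus $b\ne c(u-v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ab}}

Take $E$ and $F_0$ from Lemma~\ref{lem:construction}. Put
\[
N\coloneqq\Bigl\lfloor\frac p{3D^2}\Bigr\rfloor,\qquad F\coloneqq\{u\in F_0:|u-2DN|\le N\}\subseteq[p-1],
\]
and let $A$ be the image of $E\cup F$ in $\FF_p$. For large $p$ we have $E\subseteq[-N,N]$, and the first two properties give $\chi(\Cay(\FF_p,A))>t$ and
\[
|A|\ge|F|\ge\frac{2N}{5q^2}\ge\frac N{10D^2}\ge\frac p{32D^4}.
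\]

Suppose that $x_1,\dots,x_k\in E\cup F$ satisfy $\sum_ic_ix_i\equiv0\pmod p$. The sum has absolute value at most $D(2D+1)N<p$, so it vanishes in $\ZZ$. Let $J=\{i:x_i\in F\}$. Each $x_i$ is within $N$ of $2DN$ if $i\in J$, and within $N$ of $0$ otherwise. Hence
\[
2DN\,\Bigl|\sum_{i\in J}c_i\Bigr|\le DN,
\]
which forces $J$ to be zero-sum. So $J$ is empty or is a pair with coefficients $c,-c$. In both cases
\[
\sum_{i\notin J}c_ix_i=-\sum_{i\in J}c_ix_i=c(u-v)
\]
for some $u,v\in F$, where we take $u=v$ if $J$ is empty. This contradicts the third property, and proves Theorem~\ref{thm:ab}. Together with Theorem~\ref{thm:ba}, it proves Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

The same arguments recover both parts of \cite[Theorem 1.5]{LWYZ}, which concerns $\Cay(\ZZ_q^n,S_r)$ for $r=\lfloor q\sqrt n\rfloor$. Here $r\ge(q-1)\sqrt n$, so the chromatic number exceeds $\sqrt n$: this is Theorem~\ref{thm:hamming} if $r<n$, and otherwise the graph is complete.

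For an independent set of linear size, let $\zeta=e(1/q)$ and take all $\bx\in\ZZ_q^n$ with $|\sum_j\zeta^{x_j}-q^2\sqrt n|<\sqrt n$. Any two such points satisfy
\[
2\,\mathrm d(\by-\bx,\bm1)\ge\Bigl|\sum_j\zeta^{y_j}-\zeta\sum_j\zeta^{x_j}\Bigr|>(4q-2)\sqrt n\ge2r,
\]
so they are not adjacent. The density of this set has a positive limit by the central limit theorem, since the limiting Gaussian has support $\RR$ for $q=2$ and $\CC$ for $q\ge3$.

\end{document}
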